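\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Rt}{\widetilde{R}}

\begin{document}

\title[Spectra of discrete connection Laplacians]
{A short proof of spectral convergence for discrete connection Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50; Secondary 65N25}

\begin{abstract}
Zahariev approximated the connection Laplacian of a Hermitian vector
bundle by operators on simplicial cochains and bounded the error in the
eigenvalues in terms of the mesh. We give an elementary proof of his
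theorem. Both of its inequalities come from one pointwise formula for the
difference between the discrete and the smooth covariant derivative.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold. A triangulation of $M$ and its
Whitney forms turn the Laplacian into a matrix. Dodziuk \cite{D} showed
that, for functions, the eigenvalues of this matrix tend to those of the
Laplacian under suitable refinement, and forms of all degrees were treated
in \cite{DP}. For functions the mechanism is the Rayleigh--Ritz principle:
the Whitney map commutes with the differentials, so the energy of a cochain
is exactly that of a piecewise linear function.

Zahariev \cite{Z} extended Dodziuk's theorem to the connection Laplacian of
a Hermitian bundle $E$, where this commutation fails. He discretizes an
embedding of $E$ in a trivial bundle by means of a nonassociative cup
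product. His proof first treats smooth forms, in Sobolev norms of high
order. It uses Wilson's theorem \cite{W} that the cup product approximates
the wedge product, a comparison of cochain norms from \cite{DP}, and two
lemmas on the approximate commutation of the de Rham and Whitney maps with
the projection onto $E$, the second of which is only sketched. Sobolev
inequalities on single simplices then carry the estimates over to arbitrary
cochains. We know of no other proof.

In this note we prove his result, Theorem \ref{general} below, without any
of these tools. Two observations replace them. First, the embedding is
discretized using only products with $0$-cochains, and these are
multiplications by averages. The discretized projection is therefore just a
matrix on each edge, within $O(h)$ of the true projection, where $h$ is the
mesh. Second, if a piecewise linear function has its vertex values in $E$,
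then its component normal to $E$ is $O(h)$, and so is the projection onto
$E$ of the derivative of that component. This leads to formula (\ref{key}),
from which we read off an estimate for all $0$-cochains at once. The
min-max principle then gives both inequalities. Zahariev's companion result
for the trivial line bundle, Theorem \ref{trivial}, takes a few more lines.

Several ingredients are not new. The estimate in Proposition \ref{basic}
and its use for one of the two inequalities are due to Zahariev; what is
new is its proof. Interpolated eigenfunctions serve as trial functions
already in \cite{D}. Comparing a discrete energy with the exact energy on
the same trial space is Strang's method of variational crimes, which was
applied to a different magnetic scheme in \cite{CH}. Projections of
piecewise polynomial vector fields and their interpolation errors are
studied in \cite{GHSS}. Finally, \cite{Ma}, \cite{SW} and \cite{BIKL}
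compare the connection Laplacian with operators on graphs, which differ
from those considered here.

\section{The de Rham and Whitney maps}

Let $N=\dim M$ and fix a smooth triangulation $K_0$ of $M$. As in \cite{Z},
$K$ ranges over the subdivisions of $K_0$ whose fullness, in the sense of
\cite{DP}, is at least a fixed $\theta>0$. This means that every
$N$-simplex has volume at least $\theta h^N$, where the mesh $h$ is the
largest distance between adjacent vertices. Note that $h$ is bounded above.

We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$ norms. The
letter $C$ denotes positive constants depending only on $M$, $K_0$,
$\theta$ and the fixed bundle data. Constants $C_j$ may also depend on $j$.

Realizing $K_0$ in a Euclidean space gives $M$ a piecewise flat metric,
bi-Lipschitz equivalent to the Riemannian one. In this metric the
$N$-simplices of $K$ are Euclidean simplices of diameter at most $Ch$ and
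volume at least $h^N/C$, so their heights are at least $h/C$. The
barycentric coordinate $\mu_v$ of a vertex $v$ therefore satisfies
$|d\mu_v|\le C/h$.

Orient the simplices of $K$ and let $C^q(K,\C^n)$ be the space of
$\C^n$-valued $q$-cochains, with coboundary $d^K$. The de Rham map $R$
integrates a $q$-form over the $q$-simplices; for $q=0$ it evaluates at the
vertices. The Whitney map \cite{Wh} is $Wc=\sum_\tau c(\tau)w_\tau$, where
\[
w_{[v_0,\dots,v_q]}=q!\sum_{k=0}^q(-1)^k\mu_{v_k}\,
d\mu_{v_0}\wedge\dots\wedge\widehat{d\mu_{v_k}}\wedge\dots\wedge d\mu_{v_q}.
\]
The form $w_\tau$ pulls back to zero on every simplex not containing
$\tau$. On $\tau$ it pulls back to the nowhere vanishing form
$q!\,d\mu_{v_1}\wedge\dots\wedge d\mu_{v_q}$. In particular $W$ is
injective, and $\langle Wb,Wc\rangle_{L^2}$ is an inner product on
cochains, called the \emph{Whitney inner product}.

All pointwise computations take place on one $N$-simplex $\sigma$, and sums
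over $v$ and $e$ then run over its vertices and edges. We have
\begin{equation}\label{size}
|d\mu_v|\le C/h,\qquad |w_e|\le C/h.
\end{equation}
Since $\sum\mu_v=1$ and $\sum d\mu_v=0$, every $0$-cochain $c$ satisfies
\begin{equation}\label{comm}
Wd^Kc=\sum_{v,v'}\bigl(c(v')-c(v)\bigr)\mu_v\,d\mu_{v'}=dWc.
\end{equation}

We need two elementary lemmas. The first is a special case of the
approximation theorem of \cite{D}. The second is a version of the inverse
inequality of finite element theory.

\begin{lemma}\label{interp}
For a smooth $1$-form $\alpha$ and a smooth function $s$ with values in
$\C^n$,
\[
|WR\alpha-\alpha|\le Ch\|\alpha\|_{C^1},\qquad
|WRs-s|+|d(WRs-s)|\le Ch\|s\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Given $x\in\sigma$, take an affine function $\ell$ on $\sigma$ with
$d\ell(x)=\alpha(x)$. Then $|\alpha-d\ell|\le Ch\|\alpha\|_{C^1}$ on
$\sigma$, and $WR\,d\ell=Wd^KR\ell=d\ell$ by (\ref{comm}). Hence
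$WR\alpha-\alpha=\sum_e\bigl(\int_e(\alpha-d\ell)\bigr)w_e$ at $x$, and
(\ref{size}) gives the first bound. The second follows from
$WRs-s=\sum_v\mu_v\,(s(v)-s)$ and $dWRs=WR\,ds$.
\end{proof}

For a $0$-cochain $c$, let $m_c$ be the function equal to
$\max_{v\in\sigma}|c(v)|$ on each $N$-simplex $\sigma$.

\begin{lemma}\label{inverse}
Fix a smooth $n\times n$ matrix function $P$ on $M$. If $c\in C^0(K,\C^n)$
satisfies $P(v)c(v)=c(v)$ at all vertices and $f=PWc$, then
\[
\|m_c\|\le C\|f\|,\qquad \|df\|\le Ch^{-1}\|f\|.
\]
\end{lemma}

\begin{proof}
On $\sigma$ we have $|df|\le Cm_c/h$ by (\ref{size}), and $|f(v)|=m_c$ at
some vertex $v$. Thus $|f|\ge m_c/2$ on the image of $\sigma$ under the
homothety with center $v$ and a small ratio independent of $K$, $\sigma$
and $c$. This image contains at least a fixed fraction of the volume of
$\sigma$, so $\int_\sigma m_c^2\le C\int_\sigma|f|^2$. Summing over
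$\sigma$ gives the first bound, and $|df|\le Cm_c/h$ then gives the second.
\end{proof}

\section{The trivial bundle case}

\subsection{Products with $0$-cochains}
We need the commutative cup product of \cite{W} and \cite{Z} only when one
factor has degree zero. By definition, the product of a vertex $v$ and a
$q$-simplex $\tau$ is $\tau/(q+1)$ if $v\in\tau$, and is zero otherwise.
Write $[g]_\tau$ for the average of a function or $0$-cochain $g$ over the
vertices of $\tau$. Then, for a $0$-cochain $g$ and any cochain $b$,
\begin{equation}\label{cup}
(g\cup b)(\tau)=(b\cup g)(\tau)=[g]_\tau\,b(\tau).
\end{equation}

Let $A$ be a smooth real $1$-form and $a=RA$. For a complex function $u$
and a complex $0$-cochain $c$ put
\[
d_Au=du+\sqrt{-1}\,Au,\qquad d^K_ac=d^Kc+\sqrt{-1}\,a\cup c.
\]
The corresponding Laplacians in degree zero are $\triangle_A=d_A^*d_A$ and
$\triangle^K_a=(d^K_a)^\dagger d^K_a$, where $\dagger$ denotes the adjoint
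for the Whitney inner product.

\subsection{Convergence of eigenvalues}
Eigenvalues are always listed in increasing order, with multiplicity,
starting from $j=1$.

\begin{theorem}[{\cite[Theorem 3.5]{Z}}]\label{trivial}
Let $\lambda_j$ and $\lambda_j^K$ be the eigenvalues of $\triangle_A$ and
$\triangle_a^K$. There are constants $C$ and $C_j$ such that, for all $K$
and all $j\le\dim C^0(K,\C)$,
\begin{equation}\label{main}
\lambda^K_j-C_jh\le\lambda_j\le
\frac{\bigl(\sqrt{\lambda^K_j}+Ch\bigr)^2}{1-Ch}.
\end{equation}
\end{theorem}

Here and below the second inequality is asserted when its denominator is
positive, as is implicit in \cite{Z}. We state the min-max argument for an
arbitrary bundle, since it will be used twice.

\begin{proposition}\label{minmax}
Let $\nabla$ be a Hermitian connection on a Hermitian bundle $E$ over $M$,
and let $\lambda_j$ be the eigenvalues of $\nabla^*\nabla$ on sections.
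Suppose that for each $K$ we have a finite dimensional space $S$ of $H^1$
sections, a linear map $D$ from $S$ to $E$-valued $L^2$ $1$-forms, and a
linear map $T$ from smooth sections to $S$. Assume that, with $C_0$
independent of $K$,
\begin{enumerate}
\item[(a)] $\|Df-\nabla f\|\le C_0h(\|f\|+\|\nabla f\|)$ for $f\in S$;
\item[(b)] $\|\nabla f\|\le C_0h^{-1}\|f\|$ for $f\in S$;
\item[(c)] $\|Ts-s\|+\|\nabla(Ts-s)\|\le C_0h\|s\|_{C^2}$ for smooth $s$.
\end{enumerate}
Then the eigenvalues $\lambda^K_j$ of the quadratic form $\|Df\|^2$ on
$S\subset L^2$ satisfy \textup{(\ref{main})} for all $j\le\dim S$.
\end{proposition}

\begin{proof}
Set
\[
\rho_j=\min_{\substack{L\subset S\\ \dim L=j}}\ \max_{0\ne f\in L}
\frac{\|\nabla f\|}{\|f\|}.
\]
By the min-max principle, the same expression equals $\sqrt{\lambda_j}$ if
$S$ is replaced by $H^1$, and equals $\sqrt{\lambda^K_j}$ if $\nabla$ is
replaced by $D$. Hence $\sqrt{\lambda_j}\le\rho_j$ and, by (a),
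\begin{equation}\label{two}
(1-C_0h)\rho_j-C_0h\le\sqrt{\lambda^K_j}\le(1+C_0h)\rho_j+C_0h.
\end{equation}
As $(1-C_0h)^2\ge1-2C_0h$, the left half gives the second inequality in
(\ref{main}) with $C=2C_0$.

Let $F_j$ be the span of the first $j$ eigensections. They are smooth, so
(c) gives a number $B_j$, independent of $K$, with
\[
\|Ts-s\|+\|\nabla(Ts-s)\|\le B_jh\|s\|,\qquad s\in F_j.
\]
If $B_jh\le1/2$, then $T$ is injective on $F_j$, and the choice $L=TF_j$
gives $\rho_j\le(\sqrt{\lambda_j}+B_jh)/(1-B_jh)$. If $B_jh>1/2$, then (b)
gives $\rho_j\le C_0/h\le4C_0B_j^2h$. In both cases
$\rho_j\le\sqrt{\lambda_j}+C_jh$. Insert this in the right half of
(\ref{two}) and square. Since $h$ is bounded, the first inequality in
(\ref{main}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
Take $\nabla=d_A$, $S=WC^0(K,\C)$, $D(Wc)=Wd^K_ac$ and $T=WR$. Lemma
\ref{inverse} with $P=1$ gives (b), and Lemma \ref{interp} gives (c). For
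$u=Wc$, (\ref{comm}) and (\ref{cup}) yield
\[
Du-d_Au=\sqrt{-1}\,\Bigl(\sum_e([c]_e-u)\,a(e)w_e+(WRA-A)u\Bigr).
\]
Here $|a(e)w_e|\le C$ and $|WRA-A|\le Ch$. Also $|[c]_e-u|\le Ch|du|$,
because $u$ is affine on $\sigma$. Thus $|Du-d_Au|\le Ch(|u|+|du|)$, and
(a) follows from $|du|\le|d_Au|+C|u|$.
\end{proof}

\section{The general bundle case}

\subsection{The universal connection}
Let $E$ be a Hermitian bundle of rank $r$ over $M$ with a Hermitian
connection $\nabla$. By a theorem of Narasimhan and Ramanan \cite{NR} there
is an isometric bundle embedding $i\colon E\to M\times\C^n$ with
$\nabla=i^*\circ d\circ i$. This theorem serves only to define the discrete
operator.

As in \cite[Section 4.1]{Z}, we fix such an embedding of the form
\[
i=\bigoplus_l\psi_l\,i_l .
\]
Here $\{U_l\}$ is a finite open cover of $M$ whose closures are
subcomplexes of $K_0$, and the $\psi_l$ are smooth real functions supported
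in $U_l$ with $\sum\psi_l^2=1$. Over each $\overline U_l$ we are given a
smooth trivialization $t_l(x)\colon E_x\to\C^r$ and a smooth isometric
embedding $i_l(x)\colon E_x\to\C^{n_l}$ inducing $\nabla$, and
$n=\sum n_l$.

\subsection{Twisted de Rham and Whitney maps}
Choose any point $p_\tau$ in the interior of each simplex $\tau$ of $K$;
for a vertex, $p_v=v$. No constant below depends on these choices.

\begin{definition}[{\cite[Section 4.2]{Z}}]
Let $C^q(K,E)=\bigoplus_{\dim\tau=q}E_{p_\tau}$. Define
$I^K\colon C^q(K,E)\to C^q(K,\C^n)$ by
\[
I^Kc=\bigoplus_lR(i_lt_l^{-1})\cup(R\psi_l\cup t_lc).
\]
Here $i_lt_l^{-1}$ is the matrix of $i_l$,
$(t_lc)(\tau)=t_l(p_\tau)c(\tau)$, and the $l$-th component is zero on
simplices not contained in $\overline U_l$. With $(I^K)^*$ the adjoint for
the inner products $\sum_\tau\langle b(\tau),c(\tau)\rangle$, put
\[
\nabla^K=(I^K)^*d^KI^K,\qquad \Wt=i^*WI^K,\qquad \Rt=(I^K)^*Ri.
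\]
\end{definition}

By (\ref{cup}), the map $I^K$ acts on each simplex separately:
\[
(I^Kc)(\tau)=J_\tau c(\tau),\qquad
J_\tau=\bigoplus_l[\psi_l]_\tau\,[i_lt_l^{-1}]_\tau\,t_l(p_\tau).
\]
Consequently $(I^K)^*$ acts on $\tau$ by $J_\tau^*$. All that the proof
uses about these maps is
\begin{equation}\label{J}
J_v=i(v)\ \text{ for vertices }v,\qquad
|J_\tau-i(p_\tau)|\le Ch\ \text{ for all }\tau.
\end{equation}
To check this, suppose first that $\tau\subset\overline U_l$. Replacing the
two averages by the values at $p_\tau$ turns the $l$-th component of
$J_\tau$ into that of $i(p_\tau)$. The error is $O(h)$, and it is zero if
$\tau$ is a vertex. If $\tau\not\subset\overline U_l$, then $p_\tau$ lies
outside this subcomplex and both components vanish.

The next lemma is proved, as in \cite{Z}, by restricting to a simplex.

\begin{lemma}\label{inject}
If $h$ is small enough, $\Wt$ is injective in every degree.
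\end{lemma}

\begin{proof}
Let $c\in C^q(K,E)$ and $\Wt c=0$. The form $\Wt c$ is smooth on each
closed $N$-simplex, so we may pull it back to a $q$-face $\tau$ and
evaluate at $p_\tau$. Only $w_\tau$ contributes, and we get
$i(p_\tau)^*J_\tau c(\tau)=0$. By (\ref{J}),
$|i(p_\tau)^*J_\tau-1|\le Ch<1$, so $c(\tau)=0$.
\end{proof}

Whenever $\Wt$ is injective, $\langle\Wt b,\Wt c\rangle_{L^2}$ is an inner
product. With $\dagger$ denoting the adjoint for it, the \emph{discrete
connection Laplacian} is
$\triangle^K_E=(\nabla^K)^\dagger\nabla^K+\nabla^K(\nabla^K)^\dagger$. On
$0$-cochains the second term is absent, and the Rayleigh quotient is
$\|\Wt\nabla^Kc\|^2/\|\Wt c\|^2$.

\begin{theorem}[{\cite[Theorem 4.4]{Z}}]\label{general}
Let $\lambda_j$ be the eigenvalues of $\nabla^*\nabla$ on sections of $E$,
and let $\lambda^K_j$ be those of $\triangle^K_E$ on $C^0(K,E)$. There are
constants $C$ and $C_j$ such that, for every $K$ for which $\triangle^K_E$
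is defined and every $j\le\dim C^0(K,E)$,
\[
\lambda^K_j-C_jh\le\lambda_j\le
\frac{\bigl(\sqrt{\lambda^K_j}+Ch\bigr)^2}{1-Ch},
\]
the second inequality holding when $Ch<1$. In particular
$\lambda_j^K\to\lambda_j$ as $h\to0$.
\end{theorem}

\section{Proof of Theorem \ref{general}}

\subsection{The basic estimate}
Identify $E$ with its image under $i$, and let $P=ii^*$ be the orthogonal
projection onto it. A section is then a $\C^n$-valued function $f$ with
$Pf=f$, and $\nabla f=P\,df$. By (\ref{J}), $I^K$ identifies $C^0(K,E)$
with the space of $\C^n$-valued $0$-cochains $c$ such that
$P(v)c(v)=c(v)$. The definitions now read
\begin{equation}\label{explicit}
\Wt c=PWc,\qquad
\Wt\nabla^Kc=P\sum_eQ_e\,d^Kc(e)\,w_e,\qquad Q_e=J_eJ_e^*.
\end{equation}
By (\ref{J}) and the smoothness of $P$, we have $|Q_e-P|\le Ch$ on every
$N$-simplex containing $e$.

\begin{proposition}\label{basic}
If $c\in C^0(K,E)$ and $f=\Wt c$, then
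\[
\|\Wt\nabla^Kc-\nabla f\|\le Ch\bigl(\|f\|+\|\nabla f\|\bigr).
\]
\end{proposition}

\begin{proof}
Let $u=Wc$ and write $u=f+g$. Since $c(v)=P(v)c(v)$, the normal component
$g$ is
\[
g=(1-P)u=\sum_v\mu_v\,\bigl(P(v)-P\bigr)c(v).
\]
On $\sigma$ we have $|P(v)-P|\le Ch$, so by (\ref{size})
\begin{equation}\label{normal}
|g|\le Ch\,m_c,\qquad |dg|\le Cm_c.
\end{equation}
Differentiating $Pg=0$ gives $P\,dg=-(dP)g$, and therefore
$\nabla f=P\,du+(dP)g$. Subtract this from (\ref{explicit}), using $P^2=P$
and the identity $du=\sum_ed^Kc(e)\,w_e$ from (\ref{comm}). The result is
\begin{equation}\label{key}
\Wt\nabla^Kc-\nabla f=P\sum_e(Q_e-P)\,d^Kc(e)\,w_e-(dP)g.
\end{equation}

As $u$ is affine on $\sigma$, we have $|d^Kc(e)|\le Ch|du|$. By
(\ref{size}) and (\ref{normal}), the right side of (\ref{key}) is thus
bounded by $Ch(|du|+m_c)$. Differentiating $f=Pf$ gives
$du=\nabla f+(dP)f+dg$, so $|du|\le|\nabla f|+Cm_c$. Altogether
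\[
|\Wt\nabla^Kc-\nabla f|\le Ch\bigl(|\nabla f|+m_c\bigr).
\]
Take $L^2$ norms and use $\|m_c\|\le C\|f\|$ from Lemma \ref{inverse}.
\end{proof}

\subsection{Estimates from below and from above}
Apply Proposition \ref{minmax} with
\[
S=\Wt C^0(K,E),\qquad D(\Wt c)=\Wt\nabla^Kc,\qquad Ts=\Wt\Rt s=PWRs.
\]
The elements of $S$ are Lipschitz sections, hence lie in $H^1$. The
eigenvalues of the form $\|Df\|^2$ on $S$ are those of $\triangle_E^K$ on
$C^0(K,E)$. Condition (a) is Proposition \ref{basic}. Condition (b) follows
from Lemma \ref{inverse}, since $|\nabla f|\le|df|$. Condition (c) follows
from Lemma \ref{interp}, since $Ts-s=P(WRs-s)$ and $P$ is smooth. This
proves both inequalities of Theorem \ref{general}. \qed

\begin{remark}
If the trivializations $t_l$ are unitary, formula (\ref{key}) also removes
the denominator from the theorem. The average of a smooth function over the
ends of an edge is within $O(h^2)$ of its value at the midpoint. Hence
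$J_e$ is within $O(h^2)$ of an isometry, and $1-Q_e=\Pi+O(h^2)$ for an
orthogonal projection $\Pi$. For $x,y\in\sigma\supset e$, both $\Pi P(x)$
and $\Pi P(y)$ are $O(h)$, so
\[
P(x)(1-Q_e)P(y)=(\Pi P(x))^*\,\Pi P(y)+O(h^2)=O(h^2).
\]
Taking for $y$ the two ends of $e$ gives
$|P(Q_e-P)\,d^Kc(e)|\le Ch^2m_c$. Now (\ref{key}) and Lemma \ref{inverse}
yield $\|Df-\nabla f\|\le Ch\|f\|$, and so
$\sqrt{\lambda_j}\le\rho_j\le\sqrt{\lambda^K_j}+Ch$.
\end{remark}

\begin{thebibliography}{GHSS}

\bibitem[BIKL]{BIKL} D. Burago, S. Ivanov, Y. Kurylev and J. Lu,
\emph{Approximations of the connection Laplacian spectra},
Math. Z. \textbf{301} (2022), 3185--3206.

\bibitem[CH]{CH} S. H. Christiansen and T. G. Halvorsen,
\emph{A gauge invariant discretization on simplicial grids of the
Schr\"odinger eigenvalue problem in an electromagnetic field},
SIAM J. Numer. Anal. \textbf{49} (2011), 331--345.

\bibitem[D]{D} J. Dodziuk,
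\emph{Finite-difference approach to the Hodge theory of harmonic forms},
Amer. J. Math. \textbf{98} (1976), 79--104.

\bibitem[DP]{DP} J. Dodziuk and V. K. Patodi,
\emph{Riemannian structures and triangulations of manifolds},
J. Indian Math. Soc. \textbf{40} (1976), 1--52.

\bibitem[GHSS]{GHSS} P. Grohs, H. Hardering, O. Sander and M. Sprecher,
\emph{Projection-based finite elements for nonlinear function spaces},
arXiv:1803.06576.

\bibitem[Ma]{Ma} T. Mantuano,
\emph{Discretization of vector bundles and rough Laplacian},
arXiv:math/0609595.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan,
\emph{Existence of universal connections},
Amer. J. Math. \textbf{83} (1961), 563--572.

\bibitem[SW]{SW} A. Singer and H.-T. Wu,
\emph{Spectral convergence of the connection Laplacian from random samples},
arXiv:1306.1587.

\bibitem[Wh]{Wh} H. Whitney,
\emph{Geometric Integration Theory}, Princeton University Press, 1957.

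\bibitem[W]{W} S. O. Wilson,
\emph{Geometric structures on the cochains of a manifold},
arXiv:math/0505227.

\bibitem[Z]{Z} S. Zahariev,
\emph{Discrete connection Laplacians}, arXiv:math/0609464.

\end{thebibliography}

\end{document}
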